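\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CH{{\mathcal H}}
\def\CW{{\mathcal W}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Weighted approximation on the sphere]
{A short proof of the direct and inverse theorems for weighted approximation
on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Yuan Xu's direct and inverse theorems for
polynomial approximation on the sphere with a reflection invariant weight, and
of the equivalence between the modulus of smoothness and the $K$-functional.
It covers every real order $r>0$ and every $1\le p\le\infty$. The multiplier
estimates of earlier proofs are replaced by a binomial series and a Landau
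inequality for contractions. The theorems on the ball and the simplex follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^d$, $d\ge1$, be the unit sphere of $\RR^{d+1}$, with surface measure
$d\sigma$. Fix a finite reflection group $G$ with positive roots $R_+$ and a
$G$-invariant multiplicity function $\kappa\ge0$, and put
\begin{equation}\label{weight}
 h_\kappa(x)=\prod_{v\in R_+}|\langle x,v\rangle|^{\kappa_v},\qquad
 \gamma_\kappa=\sum_{v\in R_+}\kappa_v,\qquad
 \lambda=\gamma_\kappa+\frac{d-1}2 .
\end{equation}
Normalize $h_\kappa^2d\sigma$ to have mass one. We write $X$ for
$L^p(h_\kappa^2d\sigma)$ if $1\le p<\infty$ and for $C(S^d)$ if $p=\infty$, and
$\|\cdot\|$ for its norm. For real $u\ge0$, let $\Pi_u$ consist of the
restrictions to $S^d$ of the polynomials of degree at most $u$, and let
$$
 E_u(f)=\inf\{\|f-P\|:P\in\Pi_u\}.
$$

Xu \cite{X05} characterized $E_n(f)$ by the modulus
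$\omega_r(f,t)=\sup_{\theta\le t}\|(I-T_\theta)^{r/2}f\|$, where $T_\theta$ is a
weighted spherical mean and $r$ is a positive integer. He proved that
$\omega_r$ is equivalent to the $K$-functional of $(-\Delta_{h,0})^{r/2}$, where
$\Delta_{h,0}$ is the spherical $h$-Laplacian, and that it satisfies the direct
and inverse inequalities. These are Theorems \ref{equiv} and \ref{main} below,
which we prove for all real $r>0$.

For $\kappa=0$ the theory goes back to \cite{BBP,P}, and the result for general
order is due to Rustamov \cite{Rus}. A complete proof appears in \cite{WL} and
a simplified one, the simplest earlier proof known to us, in
\cite[Chapter 10]{DX}; see the survey \cite{X14}. The established method is to
estimate high order differences, in $k$, of sequences such as
$$
 \left(\frac{1-C_k^\lambda(\cos\theta)/C_k^\lambda(1)}
 {\theta^2k(k+2\lambda)}\right)^{\pm r/2},
$$
where $C_k^\lambda$ is the Gegenbauer polynomial, and to turn the estimates into
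operator bounds by means of smooth cut-offs and Ces\`aro summability. In
\cite{X05} these estimates are quoted from \cite{Rus}. Multiplier methods can
also remove the supremum from the modulus (see \cite{BDD,DX}). That refinement
is not part of Xu's theorems, and we do not pursue it.

Our proof needs none of these estimates, no cut-off and no summability theorem.
It rests on two observations.
\begin{enumerate}
\item On $\Pi_{1/\theta}$, the operator $I-T_\theta$ equals
$-b\Delta_{h,0}M$, where $b$ is a number of size $\theta^2$ and
$\|I-M\|\le1/2$. The binomial series then bounds every real power of $M$.
\item Each $T_\theta$ is a contraction for the seminorm $E_u$. A Landau
inequality for this seminorm raises the Jackson estimate from order two to any
order.
\end{enumerate}

The tools themselves are old. Deriving the equivalence from a Jackson and a
Nikolskii--Stechkin inequality is the realization method of \cite{DHI}. Identity
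\eqref{green} is from \cite{BBP,P} and, with weights, appears in \cite{X05}.
Lemma \ref{landau} is a discrete inequality of Landau--Kallman--Rota type
\cite{KR}. Boolean sums of spherical Jackson operators are studied in \cite{WC},
and the dyadic arguments are standard \cite{DL}. Closest in spirit is work on
periodic functions. Foucart, Kryakin and Shadrin \cite{FKS} obtain the
Jackson--Stechkin inequality from a Neumann series on functions orthogonal to
polynomials, and Vinogradov and Zhuk \cite{VZ} bound functionals such as $E_n$
by deviations of Steklov means. We have not seen (1) and (2) used to prove the
present theorems.

Section 2 recalls the background and constructs the two averaging operators
that we use. Section 3 contains the proof. Sections 4 and 5 transfer the result
to the ball and the simplex. Throughout, $c$ denotes positive constants that
depend only on $r$ and $\lambda$.

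\section{$h$-harmonic expansions and spherical means}

\subsection{$h$-harmonic expansions}
The space $\CH_k$ of spherical $h$-harmonics of degree $k$ is the orthogonal
complement of $\Pi_{k-1}$ in $\Pi_k$ with respect to $h_\kappa^2d\sigma$, with
$\CH_0=\Pi_0$. The orthogonal projection $Y_k$ onto $\CH_k$ has a symmetric
polynomial kernel $P_k(x,y)$, so it is bounded on $X$. By the Weierstrass
theorem, polynomials are dense in $X$, and $f\in X$ is determined by the
sequence $(Y_kf)$.

The operator $A=-\Delta_{h,0}$ acts on $\CH_k$ as multiplication by
$k(k+2\lambda)$. For $r>0$, let $\CW_r$ be the set of $g\in X$ for which there
is an element $A^{r/2}g\in X$ with
$$
 Y_k(A^{r/2}g)=(k(k+2\lambda))^{r/2}Y_kg,\qquad k\ge0 .
$$
A bounded operator $B$ on $X$ is a \emph{multiplier} if $Y_kB=b_kY_k$ for some
scalars $b_k$. Multipliers commute with each other, preserve each $\Pi_u$, and
satisfy $A^{r/2}Bg=BA^{r/2}g$ for $g\in\CW_r$.

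Put $R_k=C_k^\lambda/C_k^\lambda(1)$, with $R_k(\cos\theta)=\cos k\theta$ if
$\lambda=0$, and put $w(\theta)=(\sin\theta)^{2\lambda}$ on $[0,\pi]$. The
functions $y=R_k(\cos\theta)$ are orthogonal with respect to $w\,d\theta$,
bounded by $1$, and satisfy \cite[Chapters 4 and 7]{Sz}
\begin{equation}\label{ode}
 (wy')'=-k(k+2\lambda)\,wy,\qquad y(0)=1,\quad y'(0)=0 .
\end{equation}

We quote two facts about Dunkl's intertwining operator $V_\kappa$, a linear map
on polynomials. They are used only in Lemma \ref{contr}. First \cite{X97}, for
$\lambda>0$ and $x,y\in S^d$,
\begin{equation}\label{kernel}
 P_k(x,y)=\frac{k+\lambda}{\lambda}
 V_\kappa\big[C_k^\lambda(\langle\cdot,y\rangle)\big](x).
\end{equation}
Second \cite{Ros}, for each $x\in S^d$ there is a probability measure $\tau_x$
on the closed unit ball such that $V_\kappa P(x)=\int P\,d\tau_x$ for every
polynomial $P$.

\subsection{Spherical means}
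For a polynomial $P$ and real $\theta$, define
$$
 T_\theta P=\sum_k R_k(\cos\theta)\,Y_kP .
$$
These are the means of \cite{X05}. Their basic properties are known, and we
include the proofs.

\begin{lem}\label{contr}
Each $T_\theta$ extends to a multiplier on $X$ of norm at most $1$, and
$\theta\mapsto T_\theta f$ is continuous for every $f\in X$.
\end{lem}

\begin{proof}
If $\lambda=0$, then $d=1$, $\kappa=0$, and $T_\theta$ is the mean of two
rotations. Let $\lambda>0$. Take a polynomial $q\ge0$ on $[-1,1]$ and expand it
as
$$
 q=\sum_k q_k\frac{k+\lambda}{\lambda}C_k^\lambda,\qquad
 q_k=\frac{\int_0^\pi q(\cos\phi)R_k(\cos\phi)w(\phi)\,d\phi}
 {\int_0^\pi w(\phi)\,d\phi}.
$$
By \eqref{kernel}, the operator $\sum q_kY_k$ has the kernel
$\int q(\langle\xi,y\rangle)\,d\tau_x(\xi)\ge0$. This kernel is symmetric and
has integral $q_0$ in each variable, so the operator has norm at most $q_0$.

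Now let $q(u)$ be the multiple of $(4-(u-\cos\theta)^2)^j$ with $q_0=1$. As
$j\to\infty$ its mass concentrates at $u=\cos\theta$, so
$q_k\to R_k(\cos\theta)$ for each $k$. Hence $\|T_\theta P\|\le\|P\|$ for
polynomials $P$. Both assertions follow by density.
\end{proof}

Integrating \eqref{ode} twice gives, for every polynomial $P$ and
$0\le\theta<\pi$,
\begin{equation}\label{green}
 P-T_\theta P=\int_0^\theta\!\!\int_0^s\frac{w(\phi)}{w(s)}\,
 T_\phi AP\,d\phi\,ds .
\end{equation}
The inner integral has norm at most $s\|AP\|$. For $s\le\pi/2$ this holds
because $w(\phi)\le w(s)$. For $s>\pi/2$, orthogonality gives
$\int_0^\pi w(\phi)T_\phi AP\,d\phi=0$, so we may replace $\int_0^s$ by
$-\int_s^\pi$, where again $w(\phi)\le w(s)$. Therefore
\begin{equation}\label{second}
 \|P-T_\theta P\|\le\tfrac12\theta^2\|AP\|,\qquad 0\le\theta\le\pi .
\end{equation}

\subsection{Jackson means}
The next lemma is the classical construction of Jackson.

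\begin{lem}\label{jack}
For each $t>0$ there is a probability measure $\rho_t$ on $[0,\pi]$ such that
$\int\theta^2\,d\rho_t\le c_0t^2$, with $c_0=c_0(\lambda)$, and the multiplier
$$
 J_tf=\int_0^\pi T_\theta f\,d\rho_t(\theta)
$$
maps $X$ into $\Pi_{1/t}$. Moreover $\|J_t\|\le1$, and
$\|P-J_tP\|\le c_0t^2\|AP\|$ for every polynomial $P$.
\end{lem}

\begin{proof}
Put $\nu=\lceil\lambda\rceil+2$ and $\ell=\lfloor 1/(\nu t)\rfloor+1$. Let
$d\rho_t$ be the normalization of $Fw\,d\theta$, where
$$
 F(\theta)=\Big(\frac{\sin(\ell\theta/2)}{\sin(\theta/2)}\Big)^{2\nu}.
$$
Since $F$ is a polynomial in $\cos\theta$ of degree $\nu(\ell-1)\le1/t$,
orthogonality gives $Y_kJ_t=0$ for $k>1/t$. We have $F\ge(2\ell/\pi)^{2\nu}$ on
$[0,1/\ell]$ and $F\le\min(\ell,\pi/\theta)^{2\nu}$ on $[0,\pi]$. As
$2\nu>2\lambda+3$, it follows that
$$
 \int_0^\pi Fw\,d\theta\ge c\,\ell^{2\nu-2\lambda-1},\qquad
 \int_0^\pi\theta^2Fw\,d\theta\le c\,\ell^{2\nu-2\lambda-3}.
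$$
Thus $\int\theta^2d\rho_t\le c\,\ell^{-2}\le c\,\nu^2t^2$. The last two claims
follow from Lemma \ref{contr} and \eqref{second}.
\end{proof}

\section{Modulus of smoothness and $K$-functional of arbitrary order}

For $a>0$ we have $\sum_j|\binom aj|<\infty$. Hence
$(I-T_\theta)^a=\sum_j\binom aj(-T_\theta)^j$ is a multiplier, with eigenvalues
$(1-R_k(\cos\theta))^a$, and
\begin{equation}\label{bounded}
 \|(I-T_\theta)^a\|\le\sum_{j\ge0}\Big|\binom aj\Big|\qquad
 \text{for all }\theta .
\end{equation}

\begin{defn}
For $f\in X$, $r>0$ and $t>0$, let
\begin{align*}
 \omega_r(f,t)&=\sup_{0<\theta\le t}\|(I-T_\theta)^{r/2}f\|,\\
 K_r(f,t)&=\inf_{g\in\CW_r}\big\{\|f-g\|+t^r\|A^{r/2}g\|\big\}.
\end{align*}
\end{defn}

From now on $r>0$ is fixed and $m=\lfloor r/2\rfloor+1$. We begin with the
Nikolskii--Stechkin inequality and its converse.

\begin{prop}\label{low}
If $\theta>0$ and $P\in\Pi_{1/\theta}$, then
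$$
 (8\lambda+4)^{-r/2}\,\theta^r\|A^{r/2}P\|\le\|(I-T_\theta)^{r/2}P\|
 \le\theta^r\|A^{r/2}P\| .
$$
\end{prop}

\begin{proof}
If $\theta>1$, then $P$ is constant and all three terms vanish. Let
$\theta\le1$. By \eqref{green}, $I-T_\theta=bMA$ on polynomials, where
$$
 b=\int_0^\theta\!\!\int_0^s\frac{w(\phi)}{w(s)}\,d\phi\,ds,\qquad
 M=\frac1b\int_0^\theta\!\!\int_0^s\frac{w(\phi)}{w(s)}\,T_\phi\,d\phi\,ds .
$$
Since $\phi/s\le\sin\phi/\sin s\le1$ here, we have
$\theta^2/(4\lambda+2)\le b\le\theta^2/2$.

Let $Q\in\Pi_{1/\theta}$ and let $\Lambda$ be a linear functional of norm one on
$X$. Then $\psi(\phi)=\Lambda(T_\phi Q)$ is an even trigonometric polynomial of
degree at most $1/\theta$, bounded by $\|Q\|$. Bernstein's classical inequality
($\|\psi'\|_\infty\le n\|\psi\|_\infty$ in degree $n$), used twice, gives
$|\psi''|\le\theta^{-2}\|Q\|$. Since $\psi'(0)=0$, we get
$|\psi(\phi)-\psi(0)|\le\|Q\|/2$, and hence $\|Q-T_\phi Q\|\le\|Q\|/2$, for
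$0\le\phi\le\theta$. As $M$ is an average of these $T_\phi$,
$$
 \|I-M\|\le\tfrac12\qquad\text{on }\Pi_{1/\theta}.
$$

Put $a=r/2$. The series $M^{\pm a}=\sum_j\binom{\pm a}j(M-I)^j$ converge on
$\Pi_{1/\theta}$ and are inverse to each other. Both have norm at most
$\sum_j|\binom{-a}j|2^{-j}=2^a$, because $|\binom aj|\le|\binom{-a}j|$.
Comparing eigenvalues on each $\CH_k$, $k\le1/\theta$, gives
$(I-T_\theta)^aP=b^aM^aA^aP$. So $\|(I-T_\theta)^aP\|$ lies between
$(b/2)^a\|A^aP\|$ and $(2b)^a\|A^aP\|$.
\end{proof}

Together with \eqref{bounded}, the proposition gives the Bernstein inequality
\begin{equation}\label{bern}
 \|A^{a}P\|\le c(a,\lambda)\,t^{-2a}\|P\|,\qquad P\in\Pi_{1/t},\quad a>0 .
\end{equation}

The Jackson estimate comes from the following fact about a single operator.

\begin{lem}\label{landau}
Let $|\cdot|$ be a seminorm on a vector space, and let $T$ be a linear operator
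with $|Tf|\le|f|$ for all $f$. Then
$$
 |(I-T)f|\le\tfrac14|f|+c_m|(I-T)^mf|,
$$
where $c_m$ depends only on $m$.
\end{lem}

\begin{proof}
Put $B=I-T$, $j=2^{m+3}$ and $S=j^{-1}\sum_{i=0}^{j-1}T^i$. Then
$$
 BS=\frac{I-T^j}{j},\qquad I-S=UB,\quad\text{where }
 U=\frac1j\sum_{0\le l<i<j}T^l .
$$
With respect to $|\cdot|$, the operators $BS$, $I-S$ and $U$ are bounded by
$2/j$, $2$ and $j$, respectively. The identity
$$
 B=BS\sum_{i=0}^{m-1}(I-S)^i+BU^mB^m
$$
now gives $|Bf|\le(2^{m+1}/j)|f|+2j^m|B^mf|$.
\end{proof}

\begin{prop}\label{high}
There is $N=N(\lambda)\ge1$ such that $E_{1/t}(f)\le c\,\omega_r(f,Nt)$ for all
$f\in X$ and $t>0$.
\end{prop}

\begin{proof}
Consider the seminorm $|f|=E_{1/t}(f)\le\|f\|$. Since $T_\theta$ is a
contraction that preserves $\Pi_{1/t}$, we have $|T_\theta f|\le|f|$. Take
$N=\max(1,2\sqrt{c_0})$, so that $\rho_t\{\theta>Nt\}\le1/4$ by Chebyshev's
inequality. Using $J_tf\in\Pi_{1/t}$ and then Lemma \ref{landau}, we obtain
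\begin{align*}
 |f|=|f-J_tf|&\le\int_0^\pi|(I-T_\theta)f|\,d\rho_t(\theta)
 \le\tfrac12|f|+\sup_{0<\theta\le Nt}|(I-T_\theta)f|\\
 &\le\tfrac34|f|+c_m\sup_{0<\theta\le Nt}\|(I-T_\theta)^mf\| .
\end{align*}
Subtract $\frac34|f|$ from both sides. It remains to note that
$\|(I-T_\theta)^mf\|\le c\,\|(I-T_\theta)^{r/2}f\|$, by \eqref{bounded} with
$a=m-r/2$.
\end{proof}

To approximate smooth functions we use the Boolean sums
$$
 L_t=I-(I-J_t)^m .
$$
Each $L_t$ is a multiplier of norm at most $1+2^m$. It has $J_t$ as a factor, so
it maps $X$ into $\Pi_{1/t}$.

\begin{prop}\label{smooth}
If $g\in\CW_r$ and $t>0$, then $\|g-L_tg\|\le c\,t^r\|A^{r/2}g\|$.
\end{prop}

\begin{proof}
Iterating Lemma \ref{jack} gives $\|(I-L_t)P\|\le c\,t^{2m}\|A^mP\|$ for
polynomials $P$. By density, $L_tg\to g$ as $t\to0$. If $P$ is either $L_tg$ or
$L_{t/2}g$, then $P\in\Pi_{2/t}$, and \eqref{bern} with $a=m-r/2$ yields
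$$
 \|A^mP\|\le c\,t^{r-2m}\|A^{r/2}P\|\le c\,t^{r-2m}\|A^{r/2}g\| .
$$
Consequently
$$
 \|L_{t/2}g-L_tg\|=\|(I-L_t)L_{t/2}g-(I-L_{t/2})L_tg\|
 \le c\,t^r\|A^{r/2}g\| .
$$
Replace $t$ by $2^{-j}t$ and sum over $j\ge0$.
\end{proof}

The two main theorems follow from these three propositions.

\begin{thm}\label{equiv}
For $1\le p\le\infty$, $r>0$, $f\in X$ and $t>0$,
$$
 c^{-1}\omega_r(f,t)\le K_r(f,t)\le c\,\omega_r(f,t).
$$
\end{thm}

\begin{proof}
Let $g\in\CW_r$ and $P=L_tg$. Then $\|A^{r/2}P\|\le c\,\|A^{r/2}g\|$, and
Proposition \ref{smooth} gives
\begin{equation}\label{real}
 \|f-P\|+t^r\|A^{r/2}P\|\le c\,\big(\|f-g\|+t^r\|A^{r/2}g\|\big).
\end{equation}
For $0<\theta\le t$ we have $P\in\Pi_{1/\theta}$. By \eqref{bounded} and
Proposition \ref{low},
$$
 \|(I-T_\theta)^{r/2}f\|\le c\,\|f-P\|+t^r\|A^{r/2}P\| .
$$
Use \eqref{real} and take the infimum over $g$. This proves the first
inequality.

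For the second, put $\theta=t/N$ and let $P$ be a best approximation to $f$
from $\Pi_{1/\theta}$. Proposition \ref{high} gives
$\|f-P\|\le c\,\omega_r(f,t)$. By Proposition \ref{low} and \eqref{bounded},
$$
 t^r\|A^{r/2}P\|\le c\,\|(I-T_\theta)^{r/2}P\|
 \le c\,\big(\omega_r(f,t)+\|f-P\|\big)\le c\,\omega_r(f,t).
$$
Now take $g=P$ in the definition of $K_r(f,t)$.
\end{proof}

In particular $\omega_r(f,\delta t)\le c\max(1,\delta^r)\,\omega_r(f,t)$ for
$\delta>0$, since $K_r$ has this property.

\begin{thm}\label{main}
For $1\le p\le\infty$, $r>0$, $f\in X$ and $n=1,2,\ldots$,
$$
 E_n(f)\le c\,\omega_r(f,n^{-1})\qquad\text{and}\qquad
 \omega_r(f,n^{-1})\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f).
$$
\end{thm}

\begin{proof}
By Theorem \ref{equiv} we may replace $\omega_r$ by $K_r$. The direct estimate
is then \eqref{real} with $t=1/n$.

For the inverse estimate, choose the integer $s$ with $2^s\le n<2^{s+1}$. Let
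$Q_j$ be a best approximation to $f$ from $\Pi_{2^j-1}$ and put
$e_j=\|f-Q_j\|$. Then $A^{r/2}Q_0=0$ and $\|Q_j-Q_{j-1}\|\le2e_{j-1}$. By
\eqref{bern},
$$
 K_r(f,n^{-1})\le e_s+n^{-r}\sum_{j=1}^s\|A^{r/2}(Q_j-Q_{j-1})\|
 \le c\,n^{-r}\sum_{j=0}^s2^{jr}e_j .
$$
Here $e_0=E_0(f)$. For $j\ge1$, the monotonicity of $E_k(f)$ gives
$2^{jr}e_j\le c\sum_{2^{j-1}\le k<2^j}(k+1)^{r-1}E_k(f)$.
\end{proof}

\section{Approximation on the unit ball}

The passage to the ball and the simplex follows \cite{X05}. Now let $h_\kappa$
be a weight of the form \eqref{weight} on $\RR^d$. Let $\mu\ge0$ and
$\lambda=\gamma_\kappa+\mu+(d-1)/2$. On the unit ball $B^d$ consider the weight
$$
 W^B(x)=h_\kappa^2(x)(1-x_1^2-\cdots-x_d^2)^{\mu-1/2},
$$
normalized to have mass one. The operator $-D^B_{\kappa,\mu}$ of \cite{X05} acts
on the orthogonal polynomials of degree $k$ as multiplication by
$k(k+2\lambda)$. Define its powers, the best approximation $E^B_n$ and the
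$K$-functional $K^B_r$ in $L^p(W^B)$ as on the sphere, using continuous
functions when $p=\infty$.

\begin{thm}\label{ball}
For $1\le p\le\infty$, $r>0$, $f\in L^p(W^B)$ and $n\ge1$,
$$
 E^B_n(f)\le c\,K^B_r(f,n^{-1}),\qquad
 K^B_r(f,n^{-1})\le c\,n^{-r}\sum_{k=0}^n(k+1)^{r-1}E^B_k(f).
$$
\end{thm}

\begin{proof}
Let $X$ be the space on $S^d$ associated with $h_\kappa(x)|x_{d+1}|^\mu$. This
is a weight for the group $G\times\ZZ_2$, and its parameter is the $\lambda$
above. Put $F(x,x_{d+1})=f(x)$. Since $d\sigma=dx/|x_{d+1}|$ on each hemisphere,
$f\mapsto F$ is an isometry onto the functions in $X$ that are even in
$x_{d+1}$. It maps the polynomials of degree at most $n$ onto the even elements
of $\Pi_n$.

Taking the even part is a contraction on $X$. It is self-adjoint and preserves
every $\Pi_k$, so it commutes with every $Y_k$. Therefore the $k$-th orthogonal
component of $f$ corresponds to $Y_kF$, and the infima defining $E_n(F)$ and
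$K_r(F,t)$ may be restricted to even functions. Thus $E^B_n(f)=E_n(F)$ and
$K^B_r(f,t)=K_r(F,t)$. Apply Theorems \ref{equiv} and \ref{main}.
\end{proof}

\section{Approximation on the simplex}

Suppose in addition that $h_\kappa$ is even in each variable. On the simplex
$T^d=\{x:x_i\ge0,\ x_1+\cdots+x_d\le1\}$ consider the weight
$$
 W^T(x)=W^B(\sqrt{x_1},\ldots,\sqrt{x_d})/\sqrt{x_1\cdots x_d}.
$$
The operator $-D^T_{\kappa,\mu}$ of \cite{X05} has the eigenvalue $k(k+\lambda)$
on the orthogonal polynomials of degree $k$. Define $E_n^T$ and $K_r^T$
accordingly.

\begin{thm}
Theorem \ref{ball} holds with $W^T$, $E_n^T$, $K_r^T$ in place of $W^B$,
$E_n^B$, $K_r^B$.
\end{thm}

\begin{proof}
Put $F(x,x_{d+1})=f(x_1^2,\ldots,x_d^2)$. This is an isometry onto the functions
in $X$ that are even in every variable. It maps the polynomials of degree at
most $n$ onto the even elements of $\Pi_{2n}$, which are also the even elements
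of $\Pi_{2n+1}$. Repeat the previous proof, averaging over all sign changes. The
$k$-th orthogonal component of $f$ now corresponds to $Y_{2k}F$, and
$Y_{2k+1}F=0$. Since $2k(2k+2\lambda)=4k(k+\lambda)$, we obtain
$$
 E_k(F)=E^T_{\lfloor k/2\rfloor}(f),\qquad K_r(F,t/2)=K_r^T(f,t).
$$
Apply Theorems \ref{equiv} and \ref{main} with $2n$ in place of $n$.
\end{proof}

\end{document}
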